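\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\si}{\sigma}
\newcommand{\bD}{\bar\Delta}
\newcommand{\IIo}{\mathring{\mathrm{I\!I}}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Positivity and rigidity for the singular Yamabe obstruction]{Positivity and rigidity for the Loewner--Nirenberg--Yamabe obstruction in all even dimensions}
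\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth solutions of the singular Yamabe problem are obstructed by a conformal invariant of the boundary. For even dimensional hypersurfaces its vanishing is an elliptic equation of Willmore type. For odd dimensional hypersurfaces the equation has trivial linearisation at the sphere, and little is known about its solutions. We prove a positivity theorem in every such dimension. If a hypersurface in $S^d$, $d$ even, has contact of finite order $k\geq d/2+1$ with a sphere, then the obstruction vanishes to order exactly $2k-d-2$ at the point of contact, and its leading term has positive spherical mean. A single point of this order of contact therefore forces a real analytic solution to be round. For $d=4$, a single umbilic point suffices. We also prove a sharp inequality coupling the Loewner--Nirenberg solutions on the two sides of a closed hypersurface. For all odd $d$ it settles the singular Obata problem of Gover and Waldron whenever the zero locus has a point of the same order of contact.
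\end{abstract}

\maketitle

\section{Introduction}

The simplest conformally invariant equation for a surface in $\R^3$ is the Willmore equation
$$
\bD H+2H(H^2-{\rm K})=0 ,
$$
where $H$ and ${\rm K}$ are the mean and Gau\ss\ curvatures. Gover and Waldron~\cite{GW}, building on Andersson, Chru\'sciel and Friedrich~\cite{ACF}, placed it in a sequence of equations $\B=0$ for hypersurfaces $\Sigma$ of $d$-manifolds, one for each $d\geq3$. Their \emph{obstruction density} $\B$ measures the failure of the Loewner--Nirenberg solution to be smooth at $\Sigma$. Graham~\cite{Gra} proved that it is the gradient of a conformally invariant energy.

The character of these equations depends on the parity of $d$. For $d$ odd the leading term of $\B$ is a multiple of $\bD^{(d-1)/2}H$, so the local theory is elliptic. Solutions can then osculate a sphere to any finite order. For instance, the minimal graphs with height $\operatorname{Re}(y_1+iy_2)^k+\cdots$ are Willmore surfaces. For $d$ even and a conformally flat ambient space, $\B$ has no linear term~\cite[Section~5]{GW}, so linearising at the sphere gives no information. Explicit curvature formul\ae\ are available when $d=4$~\cite{GW,GGHW,JO}, but their complexity grows quickly with $d$.

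We show that in the even case the missing linear term is replaced by a quadratic term with a definite sign. This makes the equation much more rigid at umbilic points than the Willmore equation is.

\subsection{The boundary problem}

On a Riemannian manifold $(M^d,g)$ put
\begin{equation}\label{S}
S(\si):=|\nabla\si|^2-\frac2d\,\si\Big(\Delta+\frac{\rm Sc}{2(d-1)}\Big)\si .
\end{equation}
This is conformally invariant if $\si$ is a density of weight one. The equation $S(\si)=1$ says that $\si^{-2}g$ has scalar curvature $-d(d-1)$ where $\si\ne0$. By~\cite[Section~4.2]{GW}, a hypersurface $\Sigma$ has a smooth defining function with
\begin{equation}\label{Bdef}
S(\si)=1+\si^dB ,
\end{equation}
and $\B:=B|_\Sigma$ is a conformal density of weight $-d$ that depends only on the embedding. We call $\Sigma$ \emph{obstruction flat} if $\B\equiv0$.

Our ambient space is always the conformal sphere $S^d$. A smooth domain $\Omega\subset S^d$ carries a unique positive solution $\si_\Omega$ of $S(\si)=1$ that vanishes on $\partial\Omega$~\cite{LN}. It lies in $C^2(\overline\Omega)$~\cite{ACF,Ma}. If it is smooth up to the boundary, then $\partial\Omega$ is obstruction flat. The \emph{standard solutions} of $S(\si)=1$ on the unit sphere are the functions $\alpha+\beta\cdot x$ with $|\beta|^2-\alpha^2=1$. Their zero loci are the round hyperspheres.

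\begin{problem}\label{prob}
Under what conditions must an obstruction flat hypersurface be round? Under what conditions must a smooth solution of $S(\si)=1$ on all of $S^d$ be standard?
\end{problem}

The first question is the conformal counterpart of the obstruction flatness problem of CR geometry, see~\cite{CE}. The second is the singular Obata problem of~\cite{GW2}. We shall treat both under a hypothesis at one point.

\begin{definition}\label{flat}
A hypersurface $\Sigma\subset S^d$ has \emph{contact of order at least $k$} with a sphere at $p$ if there are flat conformal coordinates $(y,r)\in\R^{d-1}\times\R$, centred at $p$, in which
$$
\Sigma=\{r=u(y)\},\qquad u=\cO(|y|^k).
$$
We call $p$ a \emph{flat point} if this holds for some integer $k\geq d/2+1$.
\end{definition}

Equivalently, the trace-free second fundamental form satisfies $\nabla^j\IIo(p)=0$ for all $j<d/2-1$. For $d=3$ and $d=4$, flat points are just umbilic points.

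\subsection{The main results}

Write $\av{P}$ for the mean of a polynomial $P(y)$ over the unit sphere of $\R^{d-1}$.

\begin{theorem}\label{pos}
Let $d\geq4$ be even and let $\Sigma=\{r=u(y)\}$ be smooth. Suppose that $u=u_k+\cO(|y|^{k+1})$, where $u_k$ is a non-zero homogeneous polynomial of degree $k\geq d/2+1$. Then
$$
\B=Q(u_k)+\cO(|y|^{2k-d-1}),
$$
where $Q(u_k)$ is homogeneous of degree $2k-d-2$, and
$$
\av{Q(u_k)}\geq C(d,k)\,\av{u_k^2}\quad\mbox{with } C(d,k)>0 .
$$
\end{theorem}

Proposition~\ref{Qprop} gives a closed formula for $Q$, and the inequality is proved in Section~\ref{possec}. The case $d=4$, $k=3$ can be read off from the formula for $\B$ in~\cite{GW}. We know of no other case in the literature. The theorem is reminiscent of the positivity statement behind the Weyl vanishing theorem of Khuri, Marques and Schoen~\cite{KMS}. That statement holds only up to dimension $24$, whereas here there is no upper bound on the dimension.

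\begin{theorem}\label{rigid}
Let $d\geq4$ be even and let $\Sigma\subset S^d$ be a connected, real analytic, obstruction flat hypersurface. If $\Sigma$ has one flat point, then it is an open subset of a round sphere. In particular, for $d=4$ such a hypersurface is either totally umbilic or free of umbilic points.
\end{theorem}

\begin{corollary}\label{ball}
Let $d\geq4$ be even and let $\Omega\subset\R^d$ be a bounded domain with connected real analytic boundary. If $\si_\Omega$ is smooth up to the boundary near one flat point, then $\Omega$ is a ball.
\end{corollary}

The minimal graphs above show that Theorem~\ref{rigid} has no local analogue for $d=3$. For odd $d$ there is instead a global statement, which rests on the following inequality. Distances are chordal, and the solutions are expressed in the round scale.

\begin{theorem}\label{two}
Let $d\geq3$ and $S^d=\Omega_+\sqcup\Sigma\sqcup\Omega_-$, where $\Sigma$ is a closed smooth hypersurface that is the common boundary of the open sets $\Omega_\pm$. Let $\si_\pm$ be the Loewner--Nirenberg solutions on $\Omega_\pm$. Then
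$$
F(x,x'):=\log\frac{|x-x'|^2}{4\,\si_+(x)\,\si_-(x')}\ \geq\ 0
\qquad\mbox{on }\Omega_+\times\Omega_- .
$$
Moreover, either $\Sigma$ is a round sphere and $\si_\pm$ are standard, or there is $c>0$ such that $F(x,x')\geq c\,\si_+(x)^d$ on $\Omega_+\times\Omega_-$.
\end{theorem}

In the plane, the inequality $F\geq0$ is Lavrentiev's theorem on the conformal radii of disjoint domains~\cite{La}. Versions for harmonic and $p$-harmonic radii in higher dimensions are known, see~\cite{KP}. What matters for us is the rate $\si_+^d$. It is the order at which the solution ceases to be locally determined by $\Sigma$.

\begin{theorem}\label{obata}
Let $d\geq3$ be odd and let $\si\in C^\infty(S^d)$ satisfy $S(\si)=1$. If the zero locus of $\si$ has a flat point, then $\si$ is standard.
\end{theorem}

These results do not solve Problem~\ref{prob} in full. We do not decide whether the sphere is isolated among obstruction flat hypersurfaces when $d$ is even, nor the singular Obata problem when there is no flat point. In the smooth category, Theorem~\ref{pos} shows that a flat point of an obstruction flat hypersurface has contact of infinite order. We use analyticity to pass from this to roundness.

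\subsection{Structure of the article}

Section~\ref{lead} computes the leading term of $\B$ at a flat point. Section~\ref{possec} proves Theorems~\ref{pos} and~\ref{rigid} and gives examples. Section~\ref{twosec}, which is independent of these two sections, proves Theorems~\ref{two} and~\ref{obata}. One estimate on finite sums is deferred to Appendix~\ref{app}.

\subsection{Notation}

In flat coordinates, $\bD$ is the Laplacian in $y$ and $\Delta=\partial_r^2+\bD$. Falling factorials are written
$$
\ff xa=x(x-1)\cdots(x-a+1).
$$
For $d$ even we set
$$
h:=\frac{d-1}2,\qquad N:=\frac d2+1=h+\frac32 .
$$
Thus $\ff ha>0$ for $a\leq N-1$, while $\ff hN<0$. This single change of sign is the source of Theorem~\ref{pos}.

\section{The obstruction density at a flat point}\label{lead}

In this section and the next, $d\geq4$ is even and the ambient metric is flat.

\subsection{Formal solutions}

The Taylor series of $\B$ can be computed in the ring $\R[[y,r]]$. We record the form of the uniqueness argument of~\cite[Section~4.2]{GW} that we need.

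\begin{lemma}\label{unique}
Suppose that $\si\in\R[[y,r]]$ is the product of $r-u(y)$ and a series with positive constant term. If $S(\si)=1+\si^db(y)$, then $b$ is the Taylor series of $\B$.
\end{lemma}

\begin{proof}
Let $\si'$ be the Taylor series of a solution of~\eqref{Bdef} inducing the same orientation. Both $\si$ and $\si'$ have unit gradient modulo $\si$, so $\si'\equiv\si$ modulo $\si^2$. For $j\geq1$, Equation~\eqref{S} gives
$$
S(\si+\si^{j+1}f)\equiv S(\si)+\frac2d\,(j+1)(d-j)\,\si^jf \pmod{\si^{j+1}} .
$$
Taking $j=1,\dots,d-1$ in turn shows that $\si'\equiv\si$ modulo $\si^{d+1}$. Taking $j=d$ then shows that $S(\si')\equiv S(\si)$ modulo $\si^{d+1}$.
\end{proof}

\subsection{The linear problem}

For $\si=r+w$ we have
\begin{equation}\label{expand}
S(r+w)=1-\frac2d\,Lw+\cN(w),
\end{equation}
where
$$
Lw:=r\Delta w-d\,\partial_rw,\qquad \cN(w):=|\nabla w|^2-\frac2d\,w\Delta w .
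$$
If $\phi=\sum_jr^j\phi_j(y)$, then the coefficient of $r^j$ in $L\phi$ is
\begin{equation}\label{rec}
(L\phi)_j=(j+1)(j-d)\,\phi_{j+1}+\bD\phi_{j-1}.
\end{equation}
Equations~\eqref{expand} and~\eqref{rec} hold for either parity of $d$. Now define
$$
c_i:=\frac1{4^i\,i!\,\ff hi},\qquad\mbox{so that}\quad c_0=1,\quad c_{i-1}=2i(d+1-2i)\,c_i .
$$
For a polynomial $v(y)$, and a Laurent polynomial $\phi$ in $r$ with polynomial coefficients, put
$$
Wv:=\sum_{i\geq0}c_i\,r^{2i}\bD^iv,\qquad
\cR\phi:=\sum_{i\geq0}c_i\,\bD^i\phi_{d-2i}.
$$

\begin{lemma}\label{WR}
We have $LWv=0$, $\ \cR L\phi=0$ and $\cR(r^dv)=v$.
\end{lemma}

\begin{proof}
By~\eqref{rec}, for $i\geq1$ the coefficient of $r^{2i-1}\bD^iv$ in $LWv$ is $c_{i-1}-2i(d+1-2i)c_i=0$. The same number is the coefficient of $\bD^i\phi_{d+1-2i}$ in $\cR L\phi$, and $\phi_{d+1}$ does not occur there. The last identity is immediate.
\end{proof}

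\subsection{The leading term}

\begin{proposition}\label{Qprop}
Under the hypotheses of Theorem~\ref{pos} we have $\B=Q(u_k)+\cO(|y|^{2k-d-1})$, where
\begin{equation}\label{Q}
Q(v):=-N\sum_{a+b+i=N}c_ac_bc_i\,\bD^i\big(\bD^av\cdot\bD^bv\big).
\end{equation}
\end{proposition}

\begin{proof}
We look for series $w=\sum_{m\geq k}w_m(y,r)$ and $b=\sum_{j\geq0}b_j(y)$, with subscripts now denoting the degree of homogeneity, such that
\begin{equation}\label{system}
-\frac2d\,Lw+\cN(w)=(r+w)^d\,b,\qquad u(y)+w(y,u(y))=0 .
\end{equation}
Since $k\geq3$, the part of degree $m-1$ of the first equation has the form
\begin{equation}\label{step}
-\frac2d\,Lw_m-r^d\,b_{m-1-d}=G_m ,
\end{equation}
where $G_m$ involves only components found at earlier steps. The part of degree $m$ of the second equation prescribes $w_m(y,0)$ in terms of $u$ and those components.

By~\eqref{rec}, Equation~\eqref{step} determines the coefficients of $r,r^2,\dots$ in $w_m$ one after another, except for that of $r^{d+1}$. We set this one equal to zero and solve the corresponding equation for $b_{m-1-d}$ instead. Thus~\eqref{system} has a solution. By Lemma~\ref{unique}, $b$ is the Taylor series of $\B$.

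The series $\cN(w)$ starts in degree $2k-2$. Applying $\cR$ to~\eqref{step}, we find inductively that $G_m=0$ and $b_{m-1-d}=0$ for all $m\leq2k-2$. In particular $w_k=-Wu_k$, because $Wu_k$ contains no odd power of $r$. At the next step $G_{2k-1}=-\cN(w_k)$, and therefore
$$
b_{2k-d-2}=\cR\,\cN(Wu_k).
$$

To evaluate this, let $\psi=Wu_k$ and $\Psi=\psi^2$. From $L\psi=0$ we get $\Delta\psi=d\,\psi_r/r$, and hence
$$
\cN(\psi)=\frac12\,\Delta\Psi-\frac{d+2}2\,\frac{\Psi_r}r .
$$
On the other hand,
$$
L\Big(\frac\Psi r\Big)=\Delta\Psi-(d+2)\frac{\Psi_r}r+(d+2)\frac{\Psi}{r^2}.
$$
So $\cN(\psi)=\frac12L(\Psi/r)-N\,\Psi/r^2$. By Lemma~\ref{WR},
$$
\cR\,\cN(\psi)=-N\,\cR(\Psi/r^2),
$$
and the right hand side is~\eqref{Q}.
\end{proof}

\begin{remark}
Bidifferential operators of the shape~\eqref{Q} are those studied by Ovsienko and Redou~\cite{OR} and by Case, Lin and Yuan~\cite{CLY}. Here all three densities in the associated trilinear form have weight one.
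\end{remark}

\section{Positivity and rigidity}\label{possec}

\subsection{Spherical means}

Fix $k\geq N$ and write $K:=k+h-1$. Decompose
$$
u_k=\sum_{0\leq j\leq k/2}|y|^{2j}\,Y_j ,
$$
where $Y_j$ is harmonic and homogeneous of degree $k-2j$. With $J:=K-j$ we have
\begin{equation}\label{lap}
\bD^a\big(|y|^{2j}Y_j\big)=4^a\,\ff ja\,\ff Ja\,|y|^{2j-2a}\,Y_j .
\end{equation}
Also, for a homogeneous polynomial $P$ of degree $2e$,
\begin{equation}\label{mean}
\av{\bD^iP}=4^i\,\ff ei\,\ff{(e+h-1)}i\,\av P .
\end{equation}
Define, for $1\leq s\leq N$,
$$
\gamma_s:=\left|\binom{1/2}{s}\right|,\qquad
f_a:=\frac{\ff ja\,\ff Ja}{a!\,\ff ha},\qquad
\Theta_s(j):=\frac{s!\,\ff Ns}{\ff ks\,\ff Ks}\sum_{a+b=s}f_af_b .
$$

\begin{proposition}\label{diag}
With $\Gamma:=\ff kN\ff KN\big/\big(N!\,|\ff hN|\big)>0$,
$$
\av{Q(u_k)}=N\,\Gamma\sum_j\av{Y_j^2}\Big(1-\sum_{s=1}^N\gamma_s\,\Theta_s(j)\Big).
$$
\end{proposition}

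\begin{proof}
Insert~\eqref{lap} into~\eqref{Q} and apply~\eqref{mean} with $e=k-s$, where $s=a+b=N-i$. Spherical harmonics of different degrees are orthogonal, so
$$
\av{Q(u_k)}=-N\sum_j\av{Y_j^2}\sum_{s=0}^Ng_s\sum_{a+b=s}f_af_b,
$$
where
$$
g_s:=\frac{\ff{(k-s)}{N-s}\,\ff{(K-s)}{N-s}}{(N-s)!\,\ff h{N-s}} .
$$
The smallest factors of $\ff kN$ and $\ff KN$ are $k-N+1$ and $k-\frac32$, and both are positive. Since $\ff hN<0$, it follows that $g_0=-\Gamma<0$. For $s\geq1$ we have $\ff h{N-s}>0$ and
$$
\frac{|\ff hN|}{\ff h{N-s}}=\Big|\ff{\big(s-\tfrac32\big)}s\Big|=s!\,\gamma_s .
$$
Hence $g_s=\Gamma\,\gamma_s\,s!\,\ff Ns\big/\big(\ff ks\ff Ks\big)$.
\end{proof}

The numbers $\gamma_s$, taken over all $s\geq1$, sum to one. The next lemma says that the positive term in Proposition~\ref{diag} outweighs all the others, whatever the values of $d$, $k$ and $j$. It is proved in Appendix~\ref{app}.

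\begin{lemma}\label{dom}
For all integers $N\geq3$, $k\geq N$ and $0\leq j\leq k/2$,
$$
\sum_{s=1}^N\gamma_s\,\Theta_s(j)\ \leq\ 1-\tfrac12\,\gamma_N .
$$
\end{lemma}

\subsection{Proofs of the rigidity statements}

\begin{proof}[Proof of Theorem~\ref{pos}]
Combine Propositions~\ref{Qprop} and~\ref{diag} with Lemma~\ref{dom}. Since $\av{u_k^2}=\sum_j\av{Y_j^2}$, we may take $C(d,k)=\frac12N\,\Gamma\,\gamma_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid} and Corollary~\ref{ball}]
In both cases $\B$ vanishes near a flat point $p$. Take coordinates at $p$ as in Definition~\ref{flat}. If the Taylor series of $u$ were non-zero, its leading term would have degree at least $d/2+1$, and Theorem~\ref{pos} would give $\B\not\equiv0$ near $p$. So this series is zero. By analyticity the hypersurface agrees with a sphere near $p$, and by connectedness it is contained in that sphere. In the corollary, $\partial\Omega$ is compact, so it is the whole sphere.
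\end{proof}

\subsection{Examples}

For $d=4$ and a conformally flat background, the formula of~\cite{GW}, in the form given in~\cite{JO}, is
\begin{equation}\label{B4}
6\B=\bD|\IIo|^2-|\nabla\IIo|^2+\tfrac32\,|\operatorname{div}\IIo|^2-2\bar{\rm J}\,|\IIo|^2+|\IIo|^4 .
\end{equation}
Here $\bD$ and $\nabla$ refer to the induced metric, and $4\bar{\rm J}$ is its scalar curvature.

For $u=y_1^3$ we have $|\nabla\IIo|^2=24$ and $|\operatorname{div}\IIo|^2=16$ at the origin, so~\eqref{B4} gives $\B(0)=8$. With $c_1=\frac16$, $c_2=\frac1{24}$ and $c_3=-\frac1{144}$, Equation~\eqref{Q} gives the same value:
$$
Q(y_1^3)=-3\big(-5+2+\tfrac13\big)=8 .
$$

The hypersurface $S^1(\sqrt{2/3})\times S^2(\sqrt{1/3})\subset S^4$ has parallel $\IIo$, with $|\IIo|^2=3$ and $\bar{\rm J}=\frac32$. By~\eqref{B4} it is obstruction flat. So the flat point in Theorem~\ref{rigid} cannot be dispensed with, and the order of contact required there is optimal for $d=4$. We make no claim of optimality for larger $d$.

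Symmetry can supply a flat point. At a pole of a hypersurface of revolution, the contact with the osculating sphere has order at least four. Hence for $d=4$ and $d=6$, a connected real analytic obstruction flat hypersurface of revolution that meets its axis orthogonally is round.

\section{The two-sided problem}\label{twosec}

Here $d\geq3$ has either parity, and we use the notation of Theorem~\ref{two}. The function $F$ is invariant under M\"obius transformations, so near any pair of points it may be computed in a flat chart. We differentiate it along directions that are mirror images of each other. This is a familiar device for two-point maximum principles, see~\cite{IL,AC}.

\subsection{A differential inequality}

Let $a:=(d-2)/2$, and let $g_+$ be the singular Yamabe metric on $\Omega_+$. In a flat chart, and also in the round scale,
$$
\Delta_{g_+}\psi=\si_+^2\Delta\psi-2a\,\si_+\nabla\si_+\cdot\nabla\psi .
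$$
Put
$$
G:=\frac{1-e^{-aF}}a,\qquad V(x):=\min_{x'\in\Omega_-}G(x,x').
$$
For $x$ in a compact subset of $\Omega_+$, we have $F\to\infty$ uniformly as $x'\to\Sigma$. So the minimum is attained and $V$ is continuous.

\begin{lemma}\label{touch}
Suppose that a $C^2$ function $\psi$ touches $V$ from below at $x$, and that $V(x)=G(x,x')$. Then
$$
\Delta_{g_+}\psi(x)\leq d\,e^{-aF}\big(1-e^{-F}\big),\qquad F=F(x,x').
$$
\end{lemma}

\begin{proof}
Work in a flat chart. Write $z=x-x'$, and let $R$ be the reflection in $z^\perp$. Let $\alpha=\si_+(x)$ and $\beta=\si_-(x')$. For an orthonormal basis $e_i$ of $\R^d$, let $\cL$ be the sum of the second derivatives at $(x,x')$ along the constant vectors
$$
E_i:=(\alpha\,e_i,\ \beta\,Re_i).
$$
The Hessian of $\log|z|^2$ with respect to $z$ is $2R/|z|^2$, and $\operatorname{tr}R=2a$. Hence
$$
\cL\log|z|^2=\frac{4a(\alpha^2+\beta^2)-4d\,\alpha\beta}{|z|^2}.
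$$
The equation $S(\si_\pm)=1$ gives $-\si_\pm^2\,\Delta\log\si_\pm=\frac d2-a|\nabla\si_\pm|^2$. Adding,
\begin{equation}\label{LF}
\cL F=d\big(1-e^{-F}\big)
+a\Big(\frac{4\alpha^2}{|z|^2}-|\nabla\si_+|^2\Big)
+a\Big(\frac{4\beta^2}{|z|^2}-|\nabla\si_-|^2\Big).
\end{equation}

The function $G-\psi$ has a local minimum at $(x,x')$. Thus $\nabla_{x'}F=0$, which makes the last term of~\eqref{LF} vanish. Also $2z/|z|^2=\nabla_xF+\nabla\si_+/\alpha$, so the middle term equals
$$
a\,\alpha^2|\nabla_xF|^2+2a\,\alpha\,\nabla\si_+\cdot\nabla_xF .
$$
It follows that
$$
\cL G=e^{-aF}\big(\cL F-a\,\alpha^2|\nabla_xF|^2\big)
=d\,e^{-aF}\big(1-e^{-F}\big)+2a\,\alpha\,\nabla\si_+\cdot\nabla_xG .
$$
Finally, at the minimum $\nabla_xG=\nabla\psi$ and $\cL G\geq\alpha^2\Delta\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{two}}

\emph{Non-negativity.} Along $\Sigma$, the equation gives $|\nabla\si_\pm|=1$. So the function $\si$ equal to $\pm\si_\pm$ on $\overline{\Omega}_\pm$ is $C^1$ on $S^d$. If $x$ and $x'$ tend to the same point of $\Sigma$, then
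$$
4\,\si_+(x)\,\si_-(x')\leq\big(\si(x)-\si(x')\big)^2\leq(1+o(1))\,|x-x'|^2 ,
$$
and so $\liminf F\geq0$. At all other boundary points of $\Omega_+\times\Omega_-$, $F$ tends to $+\infty$. A negative infimum of $F$ would therefore be attained. This contradicts Lemma~\ref{touch} with $\psi$ constant, so $F\geq0$.

For $F\geq0$ we have $e^{-aF}(1-e^{-F})\leq Fe^{-aF}\leq G\leq F$. Thus $V\geq0$, and
\begin{equation}\label{super}
\Delta_{g_+}\psi\leq d\,\psi
\end{equation}
at any point where a $C^2$ function $\psi$ touches $V$ from below. Hopf's proof of the strong maximum principle uses only this property. So on each component of $\Omega_+$, either $V>0$ or $V\equiv0$.

\emph{The case of equality.} Suppose that $V\equiv0$ on a component $\Omega$. For each $x\in\Omega$ choose $x'$ with $F(x,x')=0$. At this point $F$ is minimal, so its Hessian is non-negative. By~\eqref{LF}, $\cL F=0$ there. Each $E_i$ therefore lies in the kernel of the Hessian.

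The mixed block of the Hessian is $-2R/|z|^2$. Pairing the $E_i$ with vectors $(e,0)$ shows that $\nabla_x^2F$ is a multiple of the identity. Since $\nabla_xF=0$, we also have
$$
\nabla^2_xF=\frac{2\,{\rm Id}}{|z|^2}-\frac{\nabla^2\si_+}{\si_+}.
$$
So the trace-free Hessian of $\si_+$ vanishes throughout $\Omega$. Hence $\si_+$ is a standard solution there, and $\Omega$ is a round ball.

Choose a chart in which $\Omega=\{r>0\}$ and $\si_+=r$. The condition $\nabla_xF=0$ says that $x'$ is the reflection of $x$ in $\{r=0\}$, and then $F=0$ says that $\si_-(x')=\si_+(x)$. Thus $\Omega_-=\{r<0\}$ and $\si_-=-r$, which is the first alternative.

\emph{The boundary rate.} Otherwise $V>0$ on all of $\Omega_+$. In the round scale, $\si_+\in C^2(\overline\Omega_+)$ and $|\nabla\si_+|^2=1+\cO(\si_+)$. Therefore
$$
\Delta_{g_+}\si_+^s=\big(s(s-d+1)+\cO(\si_+)\big)\,\si_+^s .
$$
Hence $\chi:=\si_+^d+\si_+^{d+1/2}$ satisfies $\Delta_{g_+}\chi>d\chi$ on a collar $\{0<\si_+<\delta\}$.

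Choose $\varepsilon>0$ with $V\geq\varepsilon\chi$ on the compact set $\{\si_+\geq\delta\}$. The function $V-\varepsilon\chi$ has non-negative lower limit at $\Sigma$. If it had a negative minimum $m$ in the collar, then $\varepsilon\chi+m$ would touch $V$ from below and violate~\eqref{super}. So $F\geq V\geq\varepsilon\,\si_+^d$ everywhere. \qed

\subsection{The singular Obata problem}

\begin{proof}[Proof of Theorem~\ref{obata}]
The equation gives $|\nabla\si|=1$ on the zero locus $\Sigma$. So Theorem~\ref{two} applies with $\Omega_\pm=\{\pm\si>0\}$ and $\si_\pm=\pm\si$.

Take coordinates at a flat point as in Definition~\ref{flat}, oriented so that $\si=r+w$ with $w$ vanishing to second order. Since $d$ is odd, $u=\cO(|y|^k)$ with $k=(d+3)/2\leq d$. Let $w_m$ denote the homogeneous Taylor components of $w$.

We claim that $w_m=0$ for $m<k$. If $w_m$ is the first non-zero component and $m<k$, then $Lw_m=0$ by~\eqref{expand}. Also $w_m(y,0)=0$, because $\si$ vanishes on $\Sigma$. The recursion~\eqref{rec} then makes $w_m$ divisible by $r^{d+1}$, which is impossible.

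Consequently $\cN(w)$ starts in degree at least $2k-2=d+1$, and so $Lw_m=0$ for all $m\leq d+1$. For even $j$ the factor $j-d$ in~\eqref{rec} is non-zero. It follows that these $w_m$ are even in $r$. Therefore
$$
\si(0,r)=r+e(r)+\cO(r^{d+2}),
$$
where $e$ is an even polynomial and $e=\cO(r^k)$. This gives
$$
-\si(0,r)\,\si(0,-r)=r^2-e(r)^2+\cO(r^{d+3})=r^2\big(1+\cO(r^{d+1})\big).
$$
Thus $F\big((0,r),(0,-r)\big)=\cO(r^{d+1})$ as $r\downarrow0$. This excludes the bound $F\geq c\,\si_+^d$, so $\si$ is standard.
\end{proof}

\begin{remark}
The parity of $d$ enters through the free term $r^{d+1}$ in the expansion of $\si$. For $d$ odd it is even in $r$, and so cancels between the two sides. For $d$ even the two contributions add. In that case it is Theorem~\ref{pos} that restricts the flat points.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{dom}}\label{app}

Recall that $h=N-\frac32\geq\frac32$, $K=k+h-1$ and $J=K-j$. Since $j\leq k/2$, we have $J>h$. The ratios $(J-i)/(h-i)$, for $0\leq i\leq N-2$, are therefore positive and increasing in $i$. So the numbers $\mu_a:=\ff Ja/\ff ha$ satisfy
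\begin{equation}\label{mu}
\begin{aligned}
\mu_a\mu_b&\leq\mu_{a+b}&&\mbox{if } a+b\leq N-1,\\
\mu_a\mu_b&\leq\mu_1\mu_{N-1}&&\mbox{if } a+b=N \mbox{ and } a,b\geq1 .
\end{aligned}
\end{equation}
For $a+b=s$ we have
$$
s!\,f_af_b=\binom sa\,\ff ja\,\ff jb\,\mu_a\mu_b,\qquad
\sum_{a+b=s}\binom sa\,\ff ja\,\ff jb=\ff{(2j)}s .
$$
The second identity is Vandermonde's, and all its terms are non-negative. In particular $\Theta_s=0$ for $s>2j$. In the first two steps we may therefore assume that $s\leq2j$.

\medskip\noindent\emph{Step 1: the terms with $s\leq N-1$.} By~\eqref{mu},
$$
\Theta_s\leq\Pi_s:=\prod_{i=0}^{s-1}\frac{(2j-i)(K-j-i)(N-i)}{(k-i)(K-i)(h-i)} .
$$
As a function of a real variable $j\leq k/2$, the product $(2j-i)(K-j-i)$ is non-decreasing. Indeed its derivative is
$$
2K-4j-i\ \geq\ 2h-2-i\ \geq\ h-\tfrac32\ \geq\ 0 .
$$
So the $i$th factor of $\Pi_s$ is at most $\varphi(h-i)$, where
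$$
\varphi(t):=\frac{(k/2+t-1)(t+3/2)}{(k+t-1)\,t}.
$$
The values $t$ that occur are half-integers with $\frac12\leq t\leq h\leq k-\frac32$.

The inequality $\varphi(t)\leq1$ is equivalent to $3(t-1)\leq k(t-\frac32)$. This holds for $t\geq\frac72$, since then $k\geq5$. The remaining values satisfy
$$
\varphi(\tfrac52)=\frac{4(k+3)}{5(k+\frac32)},\qquad
\varphi(\tfrac32)=\frac{k+1}{k+\frac12},\qquad
\varphi(\tfrac32)\,\varphi(\tfrac12)=\frac{2(k^2-1)}{k^2-\frac14}<2 .
$$
The value $t=\frac52$ occurs only if $N\geq4$. In that case $k\geq4$, so $\varphi(\frac52)\leq\frac{56}{55}$ and $\varphi(\frac32)\leq\frac{10}9$, and the product of these two bounds is less than $\frac87$. If $N=3$, then $\varphi(\frac32)\leq\frac87$. The last factor of $\Pi_s$ has $t=N-s-\frac12$. We conclude that
\begin{equation}\label{Pi}
\Pi_s\leq1\ \ (s\leq N-4),\qquad
\Pi_{N-3}\leq\tfrac{56}{55},\qquad
\Pi_{N-2}\leq\tfrac87,\qquad
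\Pi_{N-1}\leq\tfrac{112}{55}.
\end{equation}

\medskip\noindent\emph{Step 2: the term with $s=N$.} If $j<N$, then $f_N=0$. If $j\geq N$, then $J\geq j+h-1>N$, and $f_N<0$ because $\ff hN<0$. So the summands with $a=N$ or $b=N$ may be discarded. For the others, \eqref{mu} gives
$$
\Theta_N\leq\Pi_{N-1}\cdot\frac{2j-N+1}{k-N+1}\cdot\frac{J}{h\,(k-\frac32)} .
$$
The middle factor is at most one. Since $2j\geq N$, we have $J\leq(k-\frac32)+\frac h2$. As $k-\frac32\geq h$, it follows that
$$
\frac J{k-\frac32}\leq\frac32\leq h .
$$
Hence $\Theta_N\leq\frac{112}{55}$.

\medskip\noindent\emph{Step 3: summation.} We have $\gamma_1=\frac12$ and $\gamma_{s-1}/\gamma_s=s/(s-\frac32)$ for $s\geq2$. By induction,
$$
\sum_{s=1}^{N-1}\gamma_s=1-2N\gamma_N .
$$
Set $\gamma_0:=0$. Then~\eqref{Pi} and Step~2 give
$$
\sum_{s=1}^N\gamma_s\Theta_s\leq1-2N\gamma_N+\mathcal E,
$$
where
$$
\mathcal E:=\tfrac1{55}\,\gamma_{N-3}+\tfrac17\,\gamma_{N-2}+\tfrac{57}{55}\,\gamma_{N-1}+\tfrac{112}{55}\,\gamma_N .
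$$
For $N=3$ we have $\gamma_1=8\gamma_3$ and $\gamma_2=2\gamma_3$, so
$$
\mathcal E=\big(\tfrac87+\tfrac{226}{55}\big)\gamma_3<\tfrac{11}2\,\gamma_3 .
$$
For $N\geq4$, the ratios of $\gamma_{N-1}$, $\gamma_{N-2}$ and $\gamma_{N-3}$ to $\gamma_N$ are at most $\frac85$, $\frac{16}5$ and $\frac{64}5$, respectively. Hence $\mathcal E<5\gamma_N$. In both cases $\mathcal E\leq(2N-\frac12)\gamma_N$, as required. \qed

\end{document}
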